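\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\All}{\overline{\rm Stab}}
\newcommand{\Gl}{\widetilde{\rm Gl}{}_2^+(\RR)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{{\bf T}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
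\title{The space of all stability conditions on a generic K3 category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huybrechts, Macr\`i, and Stellari showed that on a twisted K3 or abelian surface without spherical objects the locally finite, numerical stability conditions have a single component of maximal dimension, and that it is simply-connected. We remove the restrictions `locally finite', `numerical', and `of maximal dimension' and classify all stability conditions on these surfaces. They form the universal cover of an explicit subset of the closed period domain. We decide which of them are locally finite and list all components of Bridgeland's stability manifold. The same results hold for K3 categories of special cubic fourfolds without spherical objects.
\end{abstract}

\maketitle

\section{Introduction}

A triangulated category $\T$ whose Serre functor is the double shift is called a K3 category, and a generic one if it has no spherical objects. The basic examples are the derived categories $\Db(X,\alpha)$ of twisted abelian surfaces and of a dense set of twisted projective K3 surfaces.

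A stability condition in the sense of Bridgeland \cite{B1} consists of a homomorphism $Z\colon K(\T)\to\CC$ and a compatible slicing. We write $\All(\T)$ for the set of all of them. One usually passes to the subset $\Stab(\T)$ of those which are locally finite and numerical, the latter meaning that $Z$ factors through the numerical Grothendieck group $\kn$. This subset is a complex manifold, whose components may have different dimensions.

In the above examples $\kn$ is a lattice of signature $(2,\rho)$, where $\rho$ is the Picard number. The period map $\pi$ sends a numerical stability condition to $Z\in\kn\otimes\CC$. Let $\Pi(Z)\subset\kn\otimes\RR$ be the span of $\Re Z$ and $\Im Z$. The set where $\Pi(Z)$ is a positive plane has two components. The main theorem of Huybrechts, Macr\`i, and Stellari \cite[Thm.\ 1, Thm.\ 3.15]{HMS} states that $\Stab(X,\alpha)$ has only one component $\Stab^\dag(X,\alpha)$ of maximal dimension, and that this is the universal cover of one of the two, denoted $P^+$. Whether there are further components was left open. The later results \cite{BB,Tr} on K3 surfaces with spherical objects and \cite{FLZ} on varieties with finite Albanese map concern components on which the support property holds, and do not address this question.

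\medskip

Our first result determines all stability conditions. Let
$$Q:=\{Z\in\overline{P^+}~|~Z(v)\ne0\text{ for all }0\ne v\in\kn\text{ with }v^2\geq0\}.$$
The \emph{weak topology} on $\All(\T)$ is the coarsest one for which the central charge and the extremal phases $\phi^\pm(E)$ of each non-zero object $E$ are continuous. On $\Stab^\dag$ it is the usual topology.

\smallskip

\noindent{\bf Theorem 1.} \emph{Let $(X,\alpha)$ be a complex projective twisted K3 or abelian surface without spherical objects. Then every stability condition on $\Db(X,\alpha)$ is numerical, and the period map induces a bijection
$$\All(X,\alpha)/\langle[2]\rangle\stackrel{\sim}{\longrightarrow} Q.$$
In the weak topology $\All(X,\alpha)$ is contractible, is the universal cover of $Q$, and contains $\Stab^\dag(X,\alpha)$ as a dense open subset. (Theorems \ref{thm:all} and \ref{thm:geom})}

\medskip

Thus the Harder--Narasimhan property extends to every boundary point at which no class of non-negative square is massless. Local finiteness is a much stronger, arithmetic condition.

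\smallskip

\noindent{\bf Theorem 2.} \emph{For $(X,\alpha)$ as above, a stability condition is locally finite if and only if $\Pi(Z)$ is a plane which is positive or contains a non-zero vector of $\kn$. The components of Bridgeland's manifold $\Stab(X,\alpha)$ other than $\Stab^\dag(X,\alpha)$ correspond bijectively to the pairs consisting of a positive rational line and an irrational isotropic line orthogonal to it. Each is a free orbit of $\Gl$. In particular, all components are contractible. (Theorems \ref{thm:comp} and \ref{thm:geom})}

\medskip

The set of components is countably infinite for $\rho=1$ and has the cardinality of the continuum for $\rho\geq2$. On an abelian surface with $\rho=1$ the small components are indexed by the real quadratic irrationals (Remark \ref{rem:ex}). So the connectedness expected in \cite{HMS} fails for Bridgeland's topology, but it holds for the weak one.

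The proofs need neither point sheaves nor isotropic classes in $\kn$, and therefore apply to some non-commutative surfaces as well.

\smallskip

\noindent{\bf Theorem 3.} \emph{Theorems 1 and 2 hold for the Kuznetsov component of any special smooth cubic fourfold, provided it has no spherical objects. (Theorem \ref{thm:geom})}

\medskip

We do not remove the assumption on spherical objects. For an arbitrary projective twisted K3 surface we only prove that all stability conditions are numerical (Proposition \ref{prop:num}).

\medskip

The paper is organized as follows. In Section \ref{sect:t} we attach $t$-structures to the rays of non-negative square in $\kn\otimes\RR$. We show that every heart with a positive numerical rank function arises in this way (Proposition \ref{prop:hearts}). The main tool is that two $t$-structures can be compared on the objects which are pure for both (Lemma \ref{lem:comp}). Section \ref{sect:stab} deduces the classification. Both sections treat an abstract category subject to three hypotheses, which are verified in the geometric cases in Section \ref{sect:geom}.

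\smallskip

As in \cite{HMS}, everything rests on an inequality going back to Mukai \cite{Mu}. Objects with few self-extensions are used for uniqueness questions also in \cite{FLM}. Parametrizing and ordering $t$-structures by the imaginary part of the central charge is the point of view of C.\ Li \cite{Li}. For elliptic curves all bounded $t$-structures are classified in \cite{GKR}. Limits of Harder--Narasimhan filtrations at rational boundary points are studied by Lahoz and Rojas \cite{LR}. Boundary $t$-structures on abelian surfaces are the subject of Polishchuk's recent paper \cite{Po}, and for these surfaces we claim no novelty for Proposition \ref{prop:bdry}. A two-dimensional component without the full support property also appears in \cite{MH}.

\section{K3 categories: $t$-structures and rank functions}\label{sect:t}

In this section and the next, $\T$ is a $\CC$-linear K3 category of finite type. We write $v(E)\in\kn$ for the class of $E$ and $\langle E,F\rangle=\langle v(E),v(F)\rangle:=-\chi(E,F)$. This form identifies $\kn_\RR$ with its dual.

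\subsection{Stability conditions, self-extensions}

A \emph{stability condition} $(Z,\kp)$ is a homomorphism $Z\colon K(\T)\to\CC$ together with a slicing $\kp$ such that $Z(E)\in\RR_{>0}e^{i\pi\phi}$ for $0\ne E\in\kp(\phi)$. It is \emph{locally finite} if for some $\varepsilon>0$ all the quasi-abelian categories $\kp(\phi-\varepsilon,\phi+\varepsilon)$ have finite length \cite{B1}. We set
$$Z_\phi:=\Im(e^{-i\pi\phi}Z),\qquad e(E):=\dim\Ext^1(E,E).$$

\begin{definition}
A non-zero object $M$ is \emph{tight} if $e(M)\leq e(E)$ for all $E\neq0$. Given a component $\Stab^\dag\subset\Stab(\T)$, an object is \emph{absolutely semistable} if it is semistable for all $\tau\in\Stab^\dag$.
\end{definition}

Until the end of Section \ref{sect:stab} we assume the following.
\begin{itemize}
\item[(G1)] $\T$ has a classical generator and no spherical objects, and all its stability conditions are numerical. The lattice $\kn$ is even of signature $(2,m)$ with $m\geq1$. There is a component $\Stab^\dag$ such that $\pi\colon\Stab^\dag\to P^+$ is a covering.
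\item[(G2)] There is an $n>0$ such that, for all $v\in\kn$ with $v^2>0$, the class $nv$ is that of an absolutely semistable object.
\item[(G3)] Every isotropic ray in $\kn_\RR$ is a limit of rays spanned by classes of tight objects. Every rational isotropic ray contains such a class.
\end{itemize}

By (G1) and \cite[Prop.\ 2.9]{HMS} one has $e(E)>0$ for all $E\ne0$. For $\tau\in\Stab^\dag$, a stable object satisfies $v^2=e-2\geq0$, and non-isomorphic stable objects of the same phase pair non-negatively. Hence $v^2\geq0$ for all $\tau$-semistable objects.

We need Mukai's inequality in a slightly more general form than \cite[Lemma 2.7]{HMS}.

\begin{lem}\label{lem:Mukai}
If $A\to E\to B$ is a distinguished triangle with $\Hom(A,B)=0$, then $e(A)+e(B)\leq e(E)$.
\end{lem}

\begin{proof}
Let $W\subset\Ext^1(A,A)\oplus\Ext^1(E,E)\oplus\Ext^1(B,B)$ be the space of morphisms $(a,f,b)$ from the triangle to its shift. Since $\Ext^2(B,A)=\Hom(A,B)^*=0$, every pair $(a,b)$ extends to an element of $W$. If $f=0$, then $a$ factors through a morphism $A\to B$ and $b$ through a morphism $A[1]\to B[1]$, so both vanish. Thus $W$ injects into $\Ext^1(E,E)$.
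\end{proof}

In particular, a tight object lies in a shift of the heart of any bounded $t$-structure and is semistable for any stability condition.

\begin{lem}\label{lem:comp}
Let $\ka,\kb$ be hearts of bounded $t$-structures. If $\T_\ka^{\leq0}\not\subset\T_\kb^{\leq0}$, then $\ka\cap\kb[-k]\ne0$ for some $k\geq1$.
\end{lem}

\begin{proof}
Consider the objects of $\ka$ not in $\T_\kb^{\leq0}$ together with the objects of $\kb$ not in $\T_\ka^{\geq0}$. Among them choose $E$ with $e(E)$ minimal.

Suppose $E$ is of the first kind, and let $F=H^k_\kb(E)$, $k\geq1$, be its top cohomology. The non-zero morphism $E\to F[-k]$ shows that $F$ is of the second kind. Lemma \ref{lem:Mukai} and minimality give $E\simeq F[-k]$.

If $E$ is of the second kind, its lowest cohomology $F=H_\ka^{-k}(E)$, $k\geq1$, is of the first kind because of the non-zero morphism $F[k]\to E$. As before, $E\simeq F[k]$.
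\end{proof}

\subsection{The $t$-structures of the main component}

Choose $\tau_0\in\Stab^\dag$ whose period is an orthonormal frame. Then $\kn_\RR=\CC\oplus\RR^m$, with $(z,b)^2=|z|^2-|b|^2$, and the central charge of $\tau_0$ is $(z,b)\mapsto z$. For $x=(s,\mu,c)\in\CC\times\CC\times\CC^m$ consider
$$Z(z,b)=e^{i\pi s}(z+\mu\bar z+c\cdot b).$$
With $t=\phi-\Re s$ and $a_t=1-\bar\mu e^{2i\pi t}$, the form $Z_\phi$ is a positive multiple of $\Im(e^{-i\pi t}a_tz)+\Im(e^{-i\pi t}c)\cdot b$. Define the compact set
$$K:=\{(\mu,c)~|~|\mu|\leq1\text{ and }|\Im(e^{-i\pi t}c)|\leq|a_t|\text{ for all }t\},$$
and let $K^\circ$ be given by the strict inequalities. The second condition says that $Z_\phi^2\geq0$ for all $\phi$. As $\Re a_t\geq0$ on $K$, one has
\begin{equation}\label{eq:star}
rK\subset K^\circ\quad\text{for }0\leq r<1.
\end{equation}
A central charge with $\Pi(Z)$ a positive plane is invertible on the summand $\CC$, and $|\mu|<1$ means that it preserves the orientation there. Therefore $P^+=\CC^*\times K^\circ$ and $\overline{P^+}\setminus\{0\}=\CC^*\times K$. The generator of $\pi_1(P^+)$ lifts to a double shift, so $\Stab^\dag=\CC\times K^\circ$, with $\tau_0$ as the origin.

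Let $\Xi:=\RR\times\{y\in\RR^m~|~|y|\leq1\}$, with interior $\Xi^\circ$. For $\xi=(\theta,y)\in\Xi$ put
$$g_\xi(z,b):=\Im(e^{-i\pi\theta}z)+y\cdot b,\qquad\xi[1]:=(\theta+1,-y).$$
Then $g_{\xi[1]}=-g_\xi$ and
\begin{equation}\label{eq:pair}
\langle g_\xi,g_{\xi'}\rangle=\cos\pi(\theta-\theta')-y\cdot y'.
\end{equation}
Thus $\Xi$ is the universal cover of the space of rays of non-negative square. For $x\in\CC\times K$ and $Z_\phi\ne0$, the point
$$\xi_x(\phi):=\bigl(t-\arg(a_t)/\pi,\ \Im(e^{-i\pi t}c)/|a_t|\bigr),\qquad|\arg(a_t)|<\pi/2,$$
lies over the ray of $Z_\phi$. It is continuous in $(x,\phi)$, and $\xi_x(\phi+1)=\xi_x(\phi)[1]$.

Identify the unit ball with a hemisphere by $y\mapsto\hat y=(y,\sqrt{1-|y|^2})$, and let $d$ be the spherical distance. If $|y'|=1$, then $\cos d(y,y')=y\cdot y'$. We write
$$\xi\ll\xi'\quad\text{if}\quad\pi(\theta'-\theta)>d(y,y'),$$
and $\xi\leq\xi'$ for the weak inequality. (This is the causal order of anti-de Sitter space.)

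\begin{lem}\label{lem:order}
{\rm i)} Every $\xi\in\Xi^\circ$ is of the form $\xi_\tau(\phi)$ with $\tau\in\Stab^\dag$. The categories $\T^{>\xi}:=\kp_\tau(>\phi)$, and likewise $\T^{\geq\xi},\T^{<\xi},\T^{\leq\xi}$, depend only on $\xi$.

{\rm ii)} If $\phi<\phi'$, then $\xi_\tau(\phi)\ll\xi_\tau(\phi')$. Hence $\xi_x(\phi)\leq\xi_x(\phi')$ for $x\in\CC\times K$ whenever both points are defined.

{\rm iii)} If $\xi\ll\xi'$ in $\Xi^\circ$, then $\T^{\geq\xi'}\subset\T^{>\xi}$ and $\T^{\leq\xi}\subset\T^{<\xi'}$.
\end{lem}

\begin{proof}
i) After rotating and rescaling we may take $\phi=0$ and $\Im Z=g_\xi$. The periods in $P^+$ with this imaginary part form a non-empty convex set, for the projection of $\Re Z$ to the Lorentzian space $g_\xi^\perp$ ranges over one of its two positive cones. Exactly one sheet of $\Stab^\dag$ over this set has $\xi_\tau(0)=\xi$.

So it suffices to compare $\tau,\tau'$ with the same $\Im Z$ whose slicings have distance less than one. If their hearts were different, Lemma \ref{lem:comp} would give, possibly after exchanging them, a non-zero object in $\kp(0,1]\cap\kp'(-1,0]$. It has $\Im Z=0$, hence phases $1$ and $0$, which is impossible. The hearts therefore agree, and so do their subcategories $\kp(1)=\{\Im Z=0\}$.

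ii) Along a path in $\Xi^\circ$ the Gram determinant of $g_\xi$ and $\dot g_\xi$ is $(1-|y|^2)(\pi^2\dot\theta^2-|\dot{\hat y}|^2)$, and the sign of $\dot\theta$ gives the orientation. So $-\dot g_\xi+ig_\xi\in P^+$ if and only if $\pi\dot\theta>|\dot{\hat y}|$. This holds along $\phi\mapsto\xi_\tau(\phi)$, and we integrate.

iii) Join $\xi$ to $\xi'$ by a path $\xi(r)$ with $\pi\dot\theta>|\dot{\hat y}|$, and write $g_r=g_{\xi(r)}$. For $\delta>0$ small, uniformly in $r$, the period $-(g_{r+\delta}-g_r)/\delta+ig_r$ lies in $P^+$. Its lift $\tau$ with $\xi_\tau(0)=\xi(r)$ satisfies $\xi_\tau(\arctan(\delta)/\pi)=\xi(r+\delta)$. This gives the inclusions for $\xi(r)$ and $\xi(r+\delta)$, and one concludes by transitivity.
\end{proof}

Let $E\neq0$ be absolutely semistable of $\tau_0$-phase $\psi$. Then $v(E)$ is a positive multiple of $(e^{i\pi\psi},b)$ with $|b|\leq1$. We call $(\psi,b)$ the \emph{position} of $E$ and
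\begin{equation}\label{eq:graph}
\Gamma_E:=\{(\theta,y)\in\Xi~|~\theta=\psi+\arcsin(y\cdot b)/\pi\}
\end{equation}
its \emph{graph}. The zero set of $\xi\mapsto g_\xi(E)$ is the union of the graphs $\Gamma_{E[j]}$. They are disjoint in $\Xi^\circ$, and even in $\Xi$ if $v(E)^2>0$. Between $\Gamma_{E[-1]}$ and $\Gamma_E$ one has $g_\xi(E)>0$.

\begin{lem}\label{lem:graph}
If $\xi\in\Xi^\circ$ lies below $\Gamma_E$, then $E\in\T^{>\xi}$. If it lies above, then $E\in\T^{<\xi}$. If it lies on $\Gamma_E$, then $E\in\T^{\geq\xi}\cap\T^{\leq\xi}$.
\end{lem}

\begin{proof}
The point $\xi_\tau(\phi_\tau(E))$ varies continuously in the above zero set and lies on $\Gamma_E$ for $\tau=\tau_0$. So it does for all $\tau$. The other zeros $\phi_\tau(E)+j$ of $Z_\phi(E)$ give points of $\Gamma_{E[j]}$. Hence the curve $\xi_\tau$ is below $\Gamma_E$ for $\phi<\phi_\tau(E)$ and above it for $\phi>\phi_\tau(E)$.
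\end{proof}

\subsection{Passing to the boundary}

For arbitrary $\xi\in\Xi$, and with $\eta$ ranging over $\Xi^\circ$, define
$$\T^{>\xi}:=\bigcup_{\eta\gg\xi}\T^{>\eta},\quad\T^{<\xi}:=\bigcup_{\eta\ll\xi}\T^{\leq\eta},\quad\T^{\geq\xi}:=\bigcap_{\eta\ll\xi}\T^{>\eta},\quad\T^{\leq\xi}:=\bigcap_{\eta\gg\xi}\T^{\leq\eta},$$
and $\T(\xi):=\T^{\geq\xi}\cap\T^{\leq\xi}$. By Lemma \ref{lem:order} this agrees with the previous notation on $\Xi^\circ$.

\begin{remark}\label{rem:open}
If $\xi\leq\xi'$, then $\T^{>\xi'}\subset\T^{>\xi}$. As $\ll$ is an open relation, the conditions $E\in\T^{>\xi}$ and $E\in\T^{<\xi}$ are open in $\xi$, and $E\in\T(\xi)$ is closed. Lemma \ref{lem:graph} extends to all $\xi\in\Xi$, by continuity of the function in (\ref{eq:graph}).
\end{remark}

\begin{definition}
A point $\xi\in\Xi$ is \emph{regular} if $g_\xi(v)\ne0$ for all $0\ne v\in\kn$ with $v^2\geq0$.
\end{definition}

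\begin{lem}\label{lem:pinch}
Suppose that $g_\xi$ does not span a rational isotropic line. If $0\ne E\in\T(\xi)$, then $v(E)\ne0$, $v(E)^2\geq0$, and $g_\xi(E)=0$. In particular, $\T(\xi)=0$ for regular $\xi$.
\end{lem}

\begin{proof}
For $\xi\in\Xi^\circ$ the object $E$ is semistable for some $\tau\in\Stab^\dag$, and the claim is clear. Let $\xi=(\theta_0,y_0)$ with $|y_0|=1$, let $w=g_\xi$, and put
$$\Lambda:=\{(\theta,y)\in\Xi^\circ~|~\pi(\theta_0-\theta)=d(y,y_0)\}.$$
By (\ref{eq:pair}), the $\eta\in\Xi^\circ$ with $g_\eta\perp w$ form the disjoint union of the $\Lambda[j]$. So the rays of the $g_\eta$, $\eta\in\Lambda$, fill one of the two components $C$ of $\{g\in w^\perp~|~g^2>0\}$. It is the preimage of a positive cone of the Lorentzian space $w^\perp/\RR w$.

For $\eta\in\Lambda$ one has $\eta\leq\xi\leq\eta[1]$, hence $E\in\T^{\geq\eta}\cap\T^{\leq\eta[1]}$. If $\eta$ is regular, this implies $g_\eta(E)>0$. No non-zero vector of $\kn$ vanishes on $w^\perp$, so the regular points are dense in $\Lambda$. Thus $v(E)$ is non-zero and non-negative on $C$. Since $C+\RR w=C$, we get $v(E)\perp w$. Self-duality of the positive cone then gives $v(E)^2\geq0$.
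\end{proof}

\begin{prop}\label{prop:bdry}
If $\xi\in\Xi$ is regular, then $\T^{>\xi}=\T^{\geq\xi}$ is the aisle of a bounded $t$-structure with right orthogonal $\T^{<\xi}$. The function $g_\xi$ is positive on the non-zero objects of its heart $\ka_\xi:=\T^{>\xi}\cap\T^{<\xi[1]}$.
\end{prop}

\begin{proof}
Choose sequences in $\Xi^\circ$ converging to $\xi$ with
$$\eta'_1\ll\eta'_2\ll\cdots\ll\xi\ll\cdots\ll\eta_2\ll\eta_1.$$
For an object $E$, let $E^{>\eta}$ denote its truncation in $\T^{>\eta}$. By Lemma \ref{lem:Mukai} the number $e(E^{>\eta})$ is at most $e(E)$, is monotone along each sequence, and changes whenever the truncation does. So both sequences of truncations become stationary, say at $E_1$ for $(\eta_j)$ and at $E_2$ for $(\eta_j')$. The cone of $E_1\to E_2$ lies in $\T(\xi)=0$. Hence $E_1\in\T^{>\xi}$ and the cone of $E_1\to E$ lies in $\T^{<\xi}$. Orthogonality and boundedness follow from Lemma \ref{lem:order}. This proves the first assertion.

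Positivity is clear for $\xi\in\Xi^\circ$. Otherwise, by Remark \ref{rem:open}, an object $0\ne E\in\ka_\xi$ lies in $\T^{>\eta}\cap\T^{<\eta[1]}$ for all $\eta\in\Xi^\circ$ near $\xi$. So $g_\eta(E)>0$ for these $\eta$. If $g_\xi(E)=0$, then $v(E)^\perp$ is the tangent hyperplane of the isotropic cone at $g_\xi$. Then $v(E)$ is a non-zero multiple of $g_\xi$, contrary to regularity.
\end{proof}

\subsection{Hearts with a positive rank function}

The converse of the last proposition is the main step of the classification.

\begin{prop}\label{prop:hearts}
Let $\ka$ be the heart of a bounded $t$-structure, and let $g\colon\kn\to\RR$ be linear and positive on all non-zero objects of $\ka$. Then there is a regular $\xi\in\Xi$ with $\ka=\ka_\xi$ and $g\in\RR_{>0}g_\xi$.
\end{prop}

\begin{proof}
i) Suppose $g^2>0$. Choose $\xi$ over the ray of $g$, and let $\kb$ be the heart of $\T^{>\xi}$. Call $0\ne E\in\ka$ \emph{pure} if $E\in\kb[k]$ for some $k=k(E)$. As $g(E)>0$ and $g\geq0$ on $\kb$, the integer $k(E)$ is even.

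If $E,F$ are pure and $\Ext^i(E,F)\ne0$, then by Serre duality both $i$ and $i+k(F)-k(E)$ lie in $[0,2]$. For $k(E)\ne k(F)$ this forces $i$ to be even. Therefore
$$\langle E,F\rangle>0\quad\Longrightarrow\quad k(E)=k(F).$$
As $m\geq1$, we can write $g=w_1+w_2$ with $w_1,w_2$ isotropic. Then $\langle w_1,w_2\rangle=g(w_j)>0$, and every pure object pairs positively with $w_1$ or $w_2$.

Given pure $E$ and $F$, use (G3) to choose tight objects $M_j$ with classes close to the rays of the $w_j$. After even shifts they are pure. They pair positively with each other, and each of $E,F$ pairs positively with one of them. Hence $k(E)=k(F)$.

Changing $\xi$ by an even shift we achieve $k=0$, and Lemma \ref{lem:comp} yields $\ka=\kb$. By (G2) and (G3), every rational line of non-negative square contains the class of a non-zero object of $\kb$. So $\xi$ is regular.

\smallskip

ii) From now on suppose $g^2\leq0$. Then there is a unit vector $b_0$ such that $g(e^{i\pi\psi},b_0)>0$ for all $\psi$ outside a discrete set $S$. For a tight object $M$ define $l(M)$ by $M\in\ka[l(M)]$. We say that a property holds \emph{near} $\psi$ if it holds for all tight objects with position in some neighbourhood of $(\psi,b_0)$. By (G3) every neighbourhood contains such positions. Near $\psi\notin S$ the integer $l$ is even.

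Let $\psi<\psi'<\psi+2$, and take $M$ near $\psi$ and $M'$ near $\psi'$. Then $\chi(M,M')>0$, because $\cos\pi(\psi'-\psi)<1$. Their $\tau_0$-phases allow $\Ext^i(M,M')\ne0$ only for $|i|\leq1$. Hence $\Hom(M,M')\ne0$ and $l(M)\leq l(M')$.

Together with $l(M[2])=l(M)+2$, this shows that there is a $\psi_0\in\RR$ such that $l\geq0$ near every $\psi>\psi_0$ and $l<0$ near every $\psi<\psi_0$. In the latter case $l\leq-2$ if $\psi\notin S$.

\smallskip

iii) Put $\xi:=(\psi_0+1/2,b_0)$. We claim that
\begin{equation}\label{eq:sand}
\T^{>\xi}\subset\T_\ka^{\leq0}\subset\T^{\geq\xi}.
\end{equation}
As the position of $M$ tends to $(\psi_0,b_0)$, the graphs of $M$ and $M[1]$ tend to $\theta=\psi_0+1/2-d(y,b_0)/\pi$ and $\theta=\psi_0+1/2+d(y,b_0)/\pi$, respectively.

Let $\eta\in\Xi^\circ$ with $\eta\gg\xi$. Near a $\psi$ slightly larger than $\psi_0$ we have $M[1]\in\T^{<\eta}$ and $l(M)\geq0$. If $\T^{>\eta}\not\subset\T_\ka^{\leq0}$, Lemma \ref{lem:comp} gives $0\ne E\in\T^{>\eta}\cap\ka[-k]$ with $k\geq1$. Then $\Ext^i(M,E)=0$ for $i\leq0$, and $\Ext^i(M,E)=\Hom(E,M[2-i])^*=0$ for $i\geq1$. By (G3), $v(E)$ is thus orthogonal to a non-empty open subset of the isotropic cone. Such a subset spans $\kn_\RR$, so $v(E)=0$. This contradicts $g(E)\ne0$.

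Now let $\eta\ll\xi$. Near a $\psi\notin S$ slightly smaller than $\psi_0$ we have $M\in\T^{>\eta}$ and $l(M)\leq-2$. If $\T_\ka^{\leq0}\not\subset\T^{>\eta}$, there is an object $0\ne E\in\ka\cap\T^{\leq\eta}$. The same two vanishings hold and give the same contradiction. This proves (\ref{eq:sand}).

\smallskip

iv) By (\ref{eq:sand}), $\ka$ contains $\T^{>\xi}\cap\T^{<\xi[1]}$. Let $v\in\kn$ satisfy $v^2>0$ and $g_\xi(v)>0$. By (G2) and Remark \ref{rem:open} this category contains an object of class $nv$, so $g(v)>0$. Applying this also to $-v$, we see that $g$ vanishes on the non-empty open subset $\{v^2>0\}$ of $\ker g_\xi$. Hence $g\in\RR_{>0}g_\xi$.

It remains to prove that $\xi$ is regular, for then (\ref{eq:sand}) and Proposition \ref{prop:bdry} give $\ka=\ka_\xi$. As $g$ does not vanish on tight objects, it does not vanish on any non-zero isotropic vector of $\kn$. In particular, the line $\RR g_\xi$ is irrational.

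Suppose $g(v)=0$ for some $v\in\kn$ with $v^2>0$. Then there is an absolutely semistable $E$ of class $\pm nv$ with $\xi\in\Gamma_E$. It satisfies $E\in\T(\xi)$, $E[1]\in\T^{>\xi}$, and $E[-1]\in\T^{<\xi}$. By (\ref{eq:sand}) it sits in a triangle $H^0\to E\to H^1[-1]$ with $H^j\in\ka$. Here $H^0\in\T^{\geq\xi}$, and $H^0$ is an extension of $H^1[-2]$ and $E$, which both lie in $\T^{\leq\xi}$. Lemma \ref{lem:pinch} gives $g(H^0)=0$, and so $g(H^1)=0$ as well. Thus $E=0$, which is absurd.
\end{proof}

\section{The space of all stability conditions}\label{sect:stab}

We now assemble the $t$-structures of the previous section into slicings and then decide which of these are locally finite.

\subsection{Construction and classification}

Let $\widetilde Q\subset\CC\times K$ be the preimage of $Q$. It contains $\Stab^\dag$.

\begin{thm}\label{thm:all}
The inclusion of $\Stab^\dag$ extends to a homeomorphism $\widetilde Q\to\All(\T)$, $x\mapsto\sigma_x$, for the weak topology, compatible with periods and shifts. In this topology $\Stab^\dag$ is open and dense, and every subset of $\All(\T)$ containing it is contractible.
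\end{thm}

\begin{proof}
i) Let $x\in\widetilde Q$ have period $Z$. Call $\phi$ regular if $\xi_x(\phi)$ is defined and regular. By the definition of $Q$ this excludes only countably many $\phi$. The $t$-structures $\T^{>\xi_x(\phi)}$ for regular $\phi$ are nested, by Lemma \ref{lem:order}, ii). Define
$$\kp(\psi):=\bigcap_{\phi<\psi}\T^{>\xi_x(\phi)}\cap\bigcap_{\phi>\psi}\T^{<\xi_x(\phi)}\qquad(\phi\text{ regular}).$$
Clearly $\kp(\psi+1)=\kp(\psi)[1]$, and there are no morphisms from larger to smaller phase. An object $0\ne E\in\kp(\psi)$ lies in $\ka_{\xi_x(\phi)}$ for all regular $\phi\in(\psi-1,\psi)$. So $Z_\phi(E)>0$ for these $\phi$, which means that $Z(E)\in\RR_{>0}e^{i\pi\psi}$.

Harder--Narasimhan filtrations exist by induction on $e(E)$. If none of the $t$-structures truncates $E$ non-trivially, then $E$ lies in some $\kp(\psi)$. Otherwise there is a triangle $A\to E\to B$ with non-zero $A\in\T^{>\xi_x(\phi)}$ and $B\in\T^{<\xi_x(\phi)}$. By Lemma \ref{lem:Mukai} the induction hypothesis applies to $A$ and $B$. By Remark \ref{rem:open} their phases are larger, respectively smaller, than $\phi$, so the two filtrations can be concatenated. This defines $\sigma_x=(Z,\kp)$. The map $x\mapsto\sigma_x$ is injective, since two lifts of $Z$ differ by an even shift.

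\smallskip

ii) Let $\sigma=(Z,\kp)$ be any stability condition. It is numerical, so $\kp(\phi)=0$ for all $\phi$ outside a countable set. For these $\phi$ the form $Z_\phi$ is positive on $\kp(\phi,\phi+1]$. Proposition \ref{prop:hearts} gives a regular point $\xi(\phi)$ over the ray of $Z_\phi$ with $\kp(>\phi)=\T^{>\xi(\phi)}$, and $\xi(\phi+1)=\xi(\phi)[1]$. Hence $Z_\phi^2\geq0$ for all $\phi$, and $Z(v)\ne0$ whenever $0\neq v\in\kn$ and $v^2\geq0$.

If $\Pi(Z)$ is a line, then $Z\in\CC^*\times K$ with $|\mu|=1$. In this case $\sigma$ is determined by $Z$ and one heart, so $\sigma=\sigma_x$ for a suitable lift $x$.

Let $\Pi(Z)$ be a plane. Then $Z$ is invertible on the summand $\CC$ of $\kn_\RR$. An absolutely semistable object $E$ with $v(E)^2>0$ is not truncated at any regular point, so it is $\sigma$-semistable, say of phase $\psi$. For $\phi\in(\psi-1,\psi)$ the point $\xi(\phi)$ lies in the strip between $\Gamma_{E[-1]}$ and $\Gamma_E$. This strip maps homeomorphically onto the set of rays of non-negative square that are positive on $E$.

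By (G2) the intervals $(\psi-1,\psi)$ so obtained cover $\RR$. Therefore $\xi(\phi)$ extends to a continuous lift of the path of rays $\RR_{>0}Z_\phi$. Since $\xi(\phi+2)=\xi(\phi)[2]$, the restriction of $Z$ to $\CC$ preserves the orientation. So $Z\in Q$, and $\xi(\phi)=\xi_x(\phi)$ for one lift $x$ and all $\phi$. Again $\sigma=\sigma_x$.

\smallskip

iii) By Remark \ref{rem:open} and the continuity of $\xi_x(\phi)$, the function $x\mapsto\phi^-_{\sigma_x}(E)$ is lower semicontinuous and $x\mapsto\phi^+_{\sigma_x}(E)$ is upper semicontinuous. Applying this to the Harder--Narasimhan factors of $E$ at a given $x$ shows that both are continuous.

Fix a tight object $M$. The map $x\mapsto(Z,\phi_{\sigma_x}(M))$ is an isomorphism from the infinite cyclic cover $\widetilde Q$ of $Q$ to the cover defined by $\arg Z(M)$. So the inverse of $x\mapsto\sigma_x$ is continuous too. The last assertions follow from (\ref{eq:star}), using the homotopy $(s,\mu,c)\mapsto(rs,r\mu,rc)$.
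\end{proof}

The proof also shows that absolutely semistable objects are semistable for every stability condition.

\subsection{Local finiteness and connected components}

\begin{prop}\label{prop:lf}
A stability condition with period $Z\in Q\setminus P^+$ is locally finite if and only if $\Pi(Z)$ is a plane containing a non-zero vector of $\kn$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_x=(Z,\kp)$ and $\Pi=\Pi(Z)$.

i) Let $\Pi$ be a line, so that some $\kp(\phi)$ is a heart, and suppose this heart has finite length. It has only finitely many simple objects, since all of them must occur in the cohomology of a classical generator. Hence $\|v(E)\|\leq C|Z(E)|$ for all semistable $E$ and some constant $C$. By (G2) this inequality holds for all real $v$ with $v^2>0$. But the hyperplane $\ker Z$ meets every positive plane non-trivially, a contradiction.

\smallskip

In the remaining cases $\Pi$ is a degenerate, positive semi-definite plane. After a rotation, $w:=\Im Z$ lies in its radical. Then $w^2=0$ and $Z(w)=0$.

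\smallskip

ii) Suppose $0\ne u\in\Pi\cap\kn$. As $Z(u)\ne0$, we have $u^2>0$, and $Z_\phi^2>0$ for $\phi\notin\ZZ$. Let $\phi_u\notin\ZZ$ be such that $Z_{\phi_u}\in\RR u$. Every sufficiently short closed interval $I$ misses $\phi_u+\ZZ$ or $\ZZ$. It suffices to find a linear form bounded below by a positive constant on the non-zero semistable objects with phase in $I$. In the first case $u$ or $-u$ will do.

In the second case let $E\in\kp(\phi)$ with $\phi\in I$, and put $\xi=\xi_x(\phi)\in\Xi^\circ$. By Remark \ref{rem:open}, $\T^{>\xi}\subset\kp(>\phi)$ and $\T^{<\xi}\subset\kp(<\phi)$. So $E\in\T(\xi)$, and $v=v(E)$ has $v^2\geq0$.

Rescale $u$ so that $u^2=1$. Changing the sign of $w$ if necessary, we have $w(v)>0$ and $u(v)^2\leq Cw(v)^2$, with $C$ depending only on $I$. Choose an isotropic $w'\perp u$ with $\langle w,w'\rangle=1$. Then
$$0\leq v^2=u(v)^2+2w(v)w'(v)-|v_-|^2,$$
where $v_-$ is the component of $v$ in the negative definite complement of $u,w,w'$. Hence $w'(v)\geq-Cw(v)/2$, and $\ell:=w'+(1+C)w$ satisfies $\ell(v)\geq w(v)+|w'(v)|$. It follows that $\|v\|$ is bounded by a fixed multiple of $\ell(v)$. Since $v$ is a non-zero lattice vector, $\ell$ is as required.

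\smallskip

iii) Suppose $\Pi\cap\kn=0$, and that $\kp(-\varepsilon,\varepsilon)$ has finite length for some $\varepsilon<1/4$. By (G2) it contains an object with $\Im Z>0$, hence also such an object $E$ without proper non-zero strict subobjects. Then $E$ is semistable of some phase $\psi\in(0,\varepsilon)$.

By Kronecker's theorem $Z(\kn)$ is dense in $\CC$. Fix a closed disc $U$ close to the origin and inside the sector of phases $(-\varepsilon/2,0)$. As $\kn_\RR/\kn$ is compact and $Z(w)=0$, there are vectors $v_t=-tw+r_t\in\kn$, for $t>0$, with $r_t$ bounded and $Z(nv_t)\in U$. For $t\to\infty$,
$$v_t^2=r_t^2-2t\Im Z(v_t)\to+\infty,\qquad\langle v_t,v(E)\rangle=\langle r_t,v(E)\rangle-t\Im Z(E)\to-\infty.$$
So (G2) gives a semistable $F$ of phase in $(-\varepsilon/2,0)$ with $Z(F)\in U$ and $\chi(F,E)>0$. Since $\Ext^2(F,E)=\Hom(E,F)^*=0$, there is a non-zero morphism $F\to E$.

Let $J$ be its image in the heart $\kp(-\varepsilon,1-\varepsilon]$. The phases of $J$ lie in $(-\varepsilon/2,\psi]$, and $Z_{-\varepsilon}(J)\leq Z_{-\varepsilon}(F)$. Thus $|Z(J)|\leq|Z(F)|/\sin(\pi\varepsilon/2)$. If $U$ is close enough to the origin, $Z(E/J)$ is non-zero of phase less than $\varepsilon$. Then the last Harder--Narasimhan factor $G$ of $E/J$ lies in $\kp(-\varepsilon,\varepsilon)$. The kernel of $E\to G$ contains $J$ and lies in $\kp(-\varepsilon,\psi]$. It is a proper non-zero strict subobject of $E$, a contradiction.
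\end{proof}

\begin{thm}\label{thm:comp}
In Bridgeland's topology the components of $\Stab(\T)$ other than $\Stab^\dag$ are free $\Gl$-orbits. The assignment $Z\mapsto\Pi(Z)$ identifies them with the planes $\RR u\oplus\RR w$, where $u\in\kn$, $u^2>0$, and $\RR w\subset u^\perp$ is an irrational isotropic line. Both lines are determined by the plane. The set of these components is countably infinite if $m=1$ and has the cardinality of the continuum if $m\geq2$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:all} and Proposition \ref{prop:lf}, a point of $\Stab(\T)\setminus\Stab^\dag$ has $\Pi=\RR u\oplus\RR w$ with $u\in\kn$ positive and $\RR w$ the radical. For such a plane, $\Pi^\perp$ is negative semi-definite with radical $\RR w$. So the non-vanishing condition in the definition of $Q$ says exactly that $\RR w$ is irrational. Then $\Pi$ is irrational, and $\RR u$ is its only rational line.

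The bases of $\Pi$ of exactly one orientation lie in $\overline{P^+}$. By Theorem \ref{thm:all} the stability conditions with plane $\Pi$ therefore form one free $\Gl$-orbit.

By \cite[Thm.\ 1.2, Sect.\ 6]{B1}, the component through such a point is modelled on the space of linear forms $W$ with $|W|\leq C_W|Z|$ on semistable objects. By (G2) this bound holds on all real $v$ with $v^2>0$. Fix $v_0$ with $w(v_0)>0$. For $k\in\ker Z$ and $t\gg0$ the vector $v_0+k+tw$ has positive square and central charge $Z(v_0)$. So $W(w)=0$, and $W$ is bounded, hence zero, on $\ker Z$. The component thus has complex dimension two. All orbits in it are open, so there is only one.

For $m\geq2$ each $u^\perp$ contains a continuum of isotropic lines. For $m=1$ it contains two, and they are rational only if $u^2$ lies in one particular square class. A positive binary sublattice of $\kn$ represents infinitely many square classes, which gives the count.
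\end{proof}

\section{Twisted K3 surfaces, twisted abelian surfaces, and cubic fourfolds}\label{sect:geom}

It remains to check the hypotheses in the geometric cases.

\subsection{Central charges are numerical}

The following does not use the Calabi--Yau property. Bounding masses by means of a generator is an idea taken from \cite{DHKK}.

\begin{prop}\label{prop:num}
Let $X$ be a smooth complex projective variety on which algebraic and numerical equivalence of cycles agree with rational coefficients. Let $\T\subset\Db(X,\alpha)$ be an admissible subcategory. Then every stability condition on $\T$ is numerical.
\end{prop}

\begin{proof}
Let $\ka=\kp(0,1]$ and $\nu(E):=\sum_i\Im Z(H^i_\ka(E))$. The function $\nu$ is shift invariant, additive on direct sums, and subadditive on triangles. Moreover, $|\Im Z|\leq\nu$.

Let $C$ be a smooth projective curve and $\Phi\colon\Db(C)\to\T$ an exact functor. As $\Pic^0(C)$ is a bounded family, there are vector bundles $V_1,V_0$ such that every $L\in\Pic^0(C)$ is the cokernel of a morphism $V_1\to V_0$. On a curve the cokernel is a direct summand of the cone. Hence $\nu(\Phi L)\leq\nu(\Phi V_0)+\nu(\Phi V_1)$.

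So the homomorphism $\Pic^0(C)\to\RR$, $L\mapsto\Im Z(\Phi L)-\Im Z(\Phi\mathcal O_C)$, is bounded and therefore zero. The same holds for $\Re Z$ after a rotation. Thus $Z(\Phi(k(p)))$ does not depend on $p\in C$.

Now let $\kappa\in K(\T)$ be numerically trivial. By adjunction it is numerically trivial on $(X,\alpha)$. Choose a locally free $\alpha$-twisted sheaf $G\ne0$. As $[G\otimes G^\vee]$ is invertible in $K(X)_\QQ$, we can write $\kappa=\kappa'\cdot[G]$ with $\kappa'\in K(X)_\QQ\simeq{\rm CH}(X)_\QQ$ numerically trivial. By assumption $\kappa'$ is a rational combination of differences of fibres of complexes on products $C\times X$. Take for $\Phi$ the corresponding integral functors, followed by $\otimes\,G$ and the projection to $\T$. This gives $Z(\kappa)=0$.
\end{proof}

The hypothesis holds for all surfaces. It also holds for a smooth cubic fourfold $Y$. Indeed, ${\rm CH}^2(Y)_\QQ$ injects into cohomology \cite{BS}, where its intersection form is non-degenerate by the Hodge--Riemann relations. The group ${\rm CH}_1(Y)_\QQ$ is generated by lines \cite{Pa}, which form a connected family.

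\subsection{Absolutely semistable objects}

Let $\T$ be one of the following:
\begin{itemize}
\item[a)] $\Db(X,\alpha)$ for a projective twisted K3 surface without spherical objects;
\item[b)] $\Db(X)$ for an abelian surface;
\item[c)] the Kuznetsov component of a special cubic fourfold, without spherical objects;
\item[d)] $\Db(X,\alpha)$ for a twisted abelian surface.
\end{itemize}
In all cases $\T$ has a classical generator, and $\kn$ is even of signature $(2,m)$ with $m\geq1$. The covering $\Stab^\dag\to P^+$ is provided by \cite[Thm.\ 3.15]{HMS} and, in case c), by \cite[Thm.\ 29.1]{BLM}.

In cases a)--c) we use the following existence theorem. If $v\in\kn$ is primitive isotropic or has $v^2>0$, then for generic $\tau\in\Stab^\dag$ the moduli space of $\tau$-stable objects of class $v$ is non-empty and smooth of dimension $v^2+2$. See \cite[Thm.\ 2.15]{BM} for a), \cite{MYY,Y} for b), and \cite[Thm.\ 29.2]{BLM} and \cite{Sa} for c).

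The next lemma is close to the results on totally semistable walls in \cite{BM,Y}. As we need a non-primitive class, we give a direct proof.

\begin{lem}\label{lem:abs}
In cases {\rm a)--c)}, if $v^2>0$, there is an object of class $2v$ which is stable for all $\tau\in\Stab^\dag$.
\end{lem}

\begin{proof}
Choose a smooth variety $S$ with a family of stable objects of class $2v$, \'etale over the moduli space. All these data are defined over a countable algebraically closed subfield $k\subset\CC$. Let $E$ be the member at a complex point lying over the generic point of $S_k$.

Suppose $E$ is not always stable. Since $\Stab^\dag$ is connected, $E$ is strictly semistable for some $\tau$. Let $E_1,\dots,E_r$, $r\geq2$, be its stable factors, with classes $v_j$. The Jordan--H\"older filtration is defined over a finitely generated extension of $k(S)$, so it spreads out over a variety dominating $S$. By generic smoothness, every $a\in\Ext^1(E,E)$ comes from a first order deformation of the filtered object. Choosing these linearly in $a$, we get classes $a_j\in\Ext^1(E_j,E_j)$.

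The trace $\Ext^2(E,E)\to\CC$ that defines Serre duality comes from a Hochschild homology class (see \cite{KM} for c)), so it is additive in filtrations. Hence ${\rm tr}(a\circ a')=\sum{\rm tr}(a_j\circ a_j')$. The left-hand side is a non-degenerate form, and comparing ranks gives
\begin{equation}\label{eq:rank}
(2v)^2+2\leq\sum_j(v_j^2+2).
\end{equation}

On the other hand, $v_j$ and $v_j':=2v-v_j$ are non-zero vectors in the closure of one positive cone of the Lorentzian space $\ker Z_\phi$, where $\phi$ is the phase of $E$. If both have positive square, then $\langle v_j,v_j'\rangle\geq2$ by the Hodge index inequality. If one of them is isotropic, then $\langle v_j,v_j'\rangle$ equals its product with $2v$, which is positive and even. Therefore
$$(2v)^2=\sum_j\bigl(v_j^2+\langle v_j,v_j'\rangle\bigr)\geq\sum_j(v_j^2+2),$$
contradicting (\ref{eq:rank}).
\end{proof}

\begin{thm}\label{thm:geom}
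The categories {\rm a)--d)} satisfy {\rm (G1)--(G3)}. Hence Theorems \ref{thm:all} and \ref{thm:comp} and Proposition \ref{prop:lf} apply to them.
\end{thm}

\begin{proof}
Proposition \ref{prop:num} completes the proof of (G1). In cases a)--c), Lemma \ref{lem:abs} gives (G2), and we turn to (G3).

If $\kn$ is isotropic, its isotropic rays are dense among the real ones. Each contains the class of a stable object with $e=2$, and such an object is tight.

If $\kn$ is anisotropic, which happens only in case c), let $d_0$ be its least positive square. By Lemma \ref{lem:Mukai} and the formula $e=v^2+2\dim{\rm End}$ for semistable objects, every non-zero object has $e\geq d_0+2$. So all vectors of square $d_0$ are classes of tight objects. They form an infinite set, and the limits of their rays form a non-empty closed ${\rm O}(\kn)$-invariant set of isotropic rays. The lattice ${\rm O}(\kn)\subset{\rm O}(2,m)$ contains $-1$, and all its orbits on the real quadric are dense \cite[Lemma 8.5]{Mo}. This proves (G3).

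In case d) choose an isogeny $f\colon X'\to X$ with $f^*\alpha=1$, for instance multiplication by the order of $\alpha$. Then $f_*$ identifies the rational numerical lattices up to scaling. Up to $\Gl$, each $\tau\in\Stab^\dag(X,\alpha)$ is the tilted stability condition attached to a class $\exp(B+i\omega)$, see \cite[Sect.\ 3]{HMS}. Let $\tau'$ be the one attached to its pull-back. Both $f^*$ and $f_*$ preserve slope semistability, so they are exact for the two hearts. They respect the central charges up to positive factors.

For a $\tau'$-semistable $E$, the object $f^*f_*E$ is a direct sum of translates of $E$ tensored with numerically trivial line bundles. It is thus semistable, and so is $f_*E$. Hence $f_*$ preserves absolute semistability, and (G2) follows from case b). If $v(E)$ is isotropic, the stable factors of $f_*E$ have classes on one isotropic ray and are therefore tight. This gives (G3).
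\end{proof}

\begin{remark}\label{rem:ex}
Let $X$ be an abelian surface with ${\rm NS}(X)=\ZZ H$. For $\beta\in\RR$ put ${\rm ch}^\beta=e^{-\beta H}{\rm ch}$. The central charge
$$-{\rm ch}_2^\beta+i\,H\cdot{\rm ch}_1^\beta$$
lies on the boundary of $P^+$, and its plane is $(e^{\beta H})^\perp$. It belongs to a stability condition if and only if $\beta\notin\QQ$. This stability condition is locally finite if and only if $1,\beta,\beta^2$ are linearly dependent over $\QQ$. So $\Stab(X)$ consists of $\Stab^\dag(X)$, of dimension three, and exactly one two-dimensional component for each real quadratic irrational $\beta$.
\end{remark}

\end{document}
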